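# Failure of Eshelby's uniformity property in three-dimensional elastic bodies with boundary

Claude

*Autonomous unpublished manuscript*

**Abstract.** In an infinite elastic medium, every uniform eigenstrain produces a uniform strain in an ellipsoidal inclusion. We ask whether an inclusion of any shape can have this property in a body with a clamped or traction-free boundary. In conductivity it can, as confocal ellipsoids show. We prove that in elasticity it cannot in the following cases. If the body has infinite volume, no inclusion has the property, whatever the elasticity tensor. If the body is bounded and has no cavities, the same holds for all isotropic materials, all cubic crystals, and all tensors outside a proper algebraic set. For isotropic materials, a dilatation and one further eigenstrain already give a contradiction. No regularity of the inclusion is assumed. The proofs use an equality case of the variational principle and an energy identity for a second order operator built from the moments of the inclusion.

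## 1 Introduction

Suppose that a region $\Omega$ of a homogeneous elastic solid undergoes a uniform stress-free strain, called an eigenstrain. If the solid fills $\mathbb R^3$ and $\Omega$ is an ellipsoid, the resulting strain is uniform in $\Omega$ for every eigenstrain [3]. This is Eshelby's uniformity property, on which many approximation schemes for composites rest. Kang and Milton [8] and Liu [10] proved that in an isotropic solid it characterizes ellipsoids. For a single eigenstrain see [1, 14], and for anisotropic solids see [16]. These results concern the whole space.

For bodies with boundary, the strain has been computed in a number of geometries. They include balls and ellipsoids in a half-space [13, 15], concentric balls [9], and planar inclusions in a disk [17]. These solutions show that the boundary disturbs the uniform strain in the classical shapes. They leave open whether another choice of inclusion and body can compensate for the disturbance.

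Such compensation does occur in related problems. If the inclusion and the body are confocal ellipsoids, then in conductivity the field in the inclusion is uniform for *all* uniform sources [11]. The same pair has a uniform strain under a dilatation, with Hashin's coated sphere [5] as a special case. The associated overdetermined problem is studied in [7, 18]. To our knowledge, it has not been decided whether any pair of shapes has the full uniformity property in three-dimensional elasticity.

We give a negative answer, for both clamped and traction-free boundaries. In a body of infinite volume, such as a half-space, a slab or the exterior of a cavity, no inclusion has the property, for any elasticity tensor (Theorem 3.2). In a bounded isotropic body without cavities, the strain cannot be uniform both for a dilatation and for an eigenstrain independent of it (Theorem 4.2). In a bounded anisotropic body without cavities, the property fails for every cubic crystal and for generic tensors (Theorem 5.4). For these materials it follows that no coated inclusion with a connected core has a uniform core strain under all uniform loadings (Corollary 5.5).

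The argument has two steps. We first compare the solution in the body with an exact whole-space solution generated by nuclei of strain. A trace identity forces equality in the variational principle, so the whole-space strain must vanish outside the body. This trace identity is the one behind the bounds of Milton and Kohn [12], and the link between uniform fields and equality in such bounds is also used in [1, 8].

We then show that no such whole-space field exists. For bounded isotropic bodies we apply the maximum principle to $x\cdot\nabla N-2N$, where $N$ is a Newtonian potential. This is a standard device for obstacle problems and null quadrature domains; compare [4]. For anisotropic bodies we replace the maximum principle by an energy identity. It involves the classical operator whose eigenfunctions are the orthogonal polynomials of an ellipsoid [2].

The answer for bounded bodies has two limitations. Cavities are excluded. For the exceptional anisotropic tensors we prove only a necessary condition on moments, which rules out ellipsoids but not every shape.

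Section 2 formulates the problem. Section 3 contains the reduction to the whole space and treats bodies of infinite volume. Sections 4 and 5 treat bounded isotropic and anisotropic bodies. An algebraic statement is proved in the appendix.

## 2 Problem formulation and preliminaries

We express both boundary value problems through orthogonal projections, and then collect the facts about whole-space solutions that we need.

### 2.1 The inclusion problem in a body

Let $\mathbb S$ be the space of symmetric $3\times3$ matrices. We write $a\odot b=\frac12(a\otimes b+b\otimes a)$ and $\widehat\nabla u=\frac12(\nabla u+\nabla u^T)$. The elasticity tensor $\mathbb C$ is a constant, symmetric, positive definite map of $\mathbb S$. In the isotropic case $\mathbb C\varepsilon=\lambda(\operatorname{tr}\varepsilon)I+2\mu\varepsilon$, with $\mu>0$ and $3\lambda+2\mu>0$. A *dilatation* is a nonzero multiple of $I$.

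A *body* is a connected Lipschitz open set $D\ne\mathbb R^3$, and $D^e=\mathbb R^3\setminus\overline D$. We say that $D$ has *no cavities* if $D^e$ is connected. An *inclusion* is a nonempty, bounded, connected open set $\Omega$ with $\overline\Omega\subset D$.

For an eigenstrain $\varepsilon\in\mathbb S$, the displacement solves
$$
\nabla\cdot\mathbb C(\widehat\nabla u-\chi_\Omega\varepsilon)=0\quad\text{in }D, \tag{2.1}
$$
with either $u=0$ on $\partial D$ (*clamped*) or $(\mathbb C\widehat\nabla u)n=0$ on $\partial D$ (*free*). We denote its strain, extended by zero outside $D$, by $e_\varepsilon$. The inclusion has *Eshelby's property* if $e_\varepsilon$ is constant in $\Omega$ for every $\varepsilon\in\mathbb S$.

Give $L^2(\mathbb R^3;\mathbb S)$ the inner product $(s,t)=\int\mathbb Cs:t$. Let $\mathcal E$ be the closure of $\widehat\nabla C_c^\infty(\mathbb R^3)^3$, and let $\Pi$ be the orthogonal projection onto $\mathcal E$. Define closed subspaces $\mathcal V_D\subset\mathcal V$ by
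$$
\begin{aligned}
&\text{clamped:}&&\mathcal V=\mathcal E,&&\mathcal V_D=\overline{\widehat\nabla C_c^\infty(D)^3},\\
&\text{free:}&&\mathcal V=\mathcal E^\perp,&&\mathcal V_D=\{s\in\mathcal E^\perp: s=0\text{ outside }D\}.
\end{aligned}
$$
Let $P$ and $P_D$ be the orthogonal projections onto $\mathcal V$ and $\mathcal V_D$. Thus $P=\Pi$ or $P=\mathrm{Id}-\Pi$. The principles of minimum energy and minimum complementary energy give
$$
e_\varepsilon=P_D(\chi_\Omega\varepsilon)\quad\text{(clamped)},\qquad
e_\varepsilon=\chi_\Omega\varepsilon-P_D(\chi_\Omega\varepsilon)\quad\text{(free)}. \tag{2.2}
$$
For unbounded $D$, we take (2.2) as the definition of the finite energy solution. In both cases $e_\varepsilon$ is constant in $\Omega$ if and only if $P_D(\chi_\Omega\varepsilon)$ is.

If $D$ is bounded, then
$$
\int s=0\quad(s\in\mathcal V_D),\qquad\text{equivalently}\qquad P_D(\chi_D\varepsilon)=0\quad(\varepsilon\in\mathbb S). \tag{2.3}
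$$
In the clamped case this follows from $\int\widehat\nabla\varphi=0$. In the free case, test $s$ with a compactly supported field equal to $\varepsilon x$ on $D$.

### 2.2 Whole-space solutions

The acoustic matrix $A(\xi)$ is defined by $A(\xi)a=\mathbb C(\xi\odot a)\xi$. It is positive definite for real $\xi\neq0$, and $A(\partial)u=\nabla\cdot\mathbb C\widehat\nabla u$. Let $\Gamma$ be the fundamental matrix of $A(\partial)$ that is homogeneous of degree $-1$. For a bounded scalar function $g$ with compact support, put
$$
R[g]=\Gamma*g,\qquad u[g,\varepsilon]_k=\sum_{j,l}(\mathbb C\varepsilon)_{lj}\,\partial_jR[g]_{kl}. \tag{2.4}
$$
The field $u[g,\varepsilon]$ is the superposition of nuclei of strain with density $g\varepsilon$. It is continuous, tends to zero at infinity, and satisfies
$$
A(\partial)u[g,\varepsilon]=(\mathbb C\varepsilon)\nabla g,\qquad \widehat\nabla u[g,\varepsilon]=\Pi(g\varepsilon).
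$$
The operator $\Pi$ is a Fourier multiplier. Its symbol
$$
\widehat\Pi(\xi)\varepsilon=\xi\odot A(\xi)^{-1}(\mathbb C\varepsilon)\xi
$$
is the $\mathbb C$-orthogonal projection of $\mathbb S$ onto the three-dimensional space $\xi\odot\mathbb R^3$.

We call a nonempty finite family of nonzero eigenstrains $\varepsilon_k$ *balanced* if $\sum_k\mathbb C\varepsilon_k:\widehat\Pi(\xi)\varepsilon_k$ does not depend on $\xi$. We use two examples.

- Any $\mathbb C$-orthonormal basis of $\mathbb S$ is balanced, since the sum is $\operatorname{tr}\widehat\Pi(\xi)=3$.
- In an isotropic material a single dilatation is balanced. Indeed, if $\mathbb C\varepsilon=I$, then
$$
\widehat\Pi(\xi)\varepsilon=\frac{\xi\otimes\xi}{(\lambda+2\mu)|\xi|^2}. \tag{2.5}
$$

**Lemma 2.1.** *For a balanced family and either choice of $P$, there is $\gamma>0$ such that*
$$
\sum_k\mathbb C\varepsilon_k:P(g\varepsilon_k)=\gamma g\qquad\text{for all }g\in L^2(\mathbb R^3). \tag{2.6}
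$$

*Proof.* The left side is a multiplier with constant symbol $\gamma\ge0$, applied to $g$. Suppose that $\gamma=0$. If $P=\Pi$, then $(\mathbb C\varepsilon_k)\xi=0$ for all $\xi$. If $P=\mathrm{Id}-\Pi$, then $\varepsilon_k\in\xi\odot\mathbb R^3$ for all $\xi\ne0$, and choosing $\xi\perp v$ gives $v\cdot\varepsilon_kv=0$ for all $v$. Either way $\varepsilon_k=0$, a contradiction. ∎

**Lemma 2.2.** *The field $P(\chi_\Omega\varepsilon)-P_D(\chi_\Omega\varepsilon)$ is real analytic in $D$. The fields $\Pi(g\varepsilon)$ and $P(g\varepsilon)$ are real analytic in any open set where $g$ is constant.*

*Proof.* By (2.2), the first field equals $\pm(e_\varepsilon-\Pi(\chi_\Omega\varepsilon))$. For both boundary conditions, $e_\varepsilon$ is a limit in $L^2(D)$ of strains of test functions. By Korn's inequality, on each ball in $D$ the field is therefore the strain of some $v\in H^1$. The source terms cancel, so $A(\partial)v=0$. Solutions of this elliptic system are real analytic. For the second assertion, $A(\partial)u[g,\varepsilon]=0$ where $g$ is constant. ∎

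**Lemma 2.3.** *If $\Pi(g\varepsilon)$ is constant in a connected open set $O$ for every $\varepsilon\in\mathbb S$, then the entries of $R[g]$ are polynomials of degree at most two in $O$.*

*Proof.* Every vector field $v$ satisfies
$$
\partial_i\partial_jv_l=\partial_i(\widehat\nabla v)_{jl}+\partial_j(\widehat\nabla v)_{il}-\partial_l(\widehat\nabla v)_{ij}. \tag{2.7}
$$
Hence each $u[g,\varepsilon]$ is affine in $O$. Since $\mathbb C\varepsilon$ ranges over $\mathbb S$, (2.4) shows that each row of $R[g]$ has an affine symmetric gradient in $O$. Now apply (2.7) to the rows. ∎

## 3 Reduction to the whole space

We show that uniformity forces the solution in the body to coincide with a whole-space solution. For bodies of infinite volume this already gives a contradiction.

Throughout, $D$ is either bounded or of infinite volume, and
$$
\rho=\chi_\Omega-f\chi_D,\qquad f=|\Omega|/|D|, \tag{3.1}
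$$
with $f=0$ if $|D|=\infty$. Since $\overline\Omega\subset D$, we have $f<1$, so $\rho\neq0$. If $D$ is bounded, then $\int\rho=0$.

### 3.1 Equality in the variational principle

**Proposition 3.1.** *Suppose that $e_{\varepsilon_k}$ is constant in $\Omega$ for each member of a balanced family. Then $P(\rho\varepsilon_k)=P_D(\chi_\Omega\varepsilon_k)$ for each $k$. In particular, $\Pi(\rho\varepsilon_k)$ is constant in $\Omega$ and vanishes in $D^e$.*

*Proof.* Let $t=\sum_k\mathbb C\varepsilon_k:P_D(\chi_\Omega\varepsilon_k)$. By Lemmas 2.1 and 2.2, $t-\gamma\chi_\Omega$ is real analytic in $D$. It is constant in $\Omega$, hence in $D$.

If $|D|=\infty$, the constant is zero because $t\in L^2$. If $D$ is bounded, it is $-\gamma f$ because $\int t=0$ by (2.3). Since $t$ vanishes outside $D$, we have $t=\gamma\rho$ in both cases.

Also $P_D(\chi_\Omega\varepsilon_k)=P_D(\rho\varepsilon_k)$, by (2.3) or because $f=0$. Therefore
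$$
\sum_k\|P_D(\rho\varepsilon_k)\|^2=\int\rho\,t=\gamma\int\rho^2=\sum_k\|P(\rho\varepsilon_k)\|^2,
$$
where the last equality follows from (2.6). Since $\mathcal V_D\subset\mathcal V$, we have $\|Ps\|^2-\|P_Ds\|^2=\|Ps-P_Ds\|^2$ for every $s$. This proves the first assertion. The second follows because $\rho$ is constant in $\Omega$ and zero in $D^e$. ∎

### 3.2 Bodies of infinite volume

**Theorem 3.2.** *Let $D$ be a clamped or free body of infinite volume, with an arbitrary elasticity tensor. No inclusion in $D$ has Eshelby's property. If the material is isotropic, no inclusion has a uniform strain even for a single dilatation.*

*Proof.* It suffices to exclude uniformity for a balanced family. Suppose that it holds. By Proposition 3.1, the strain of $u_k=u[\chi_\Omega,\varepsilon_k]$ is constant in $\Omega$ and zero in $D^e$.

Let $G$ be a component of $\mathbb R^3\setminus\overline\Omega$ that meets $D^e$. By Lemma 2.2, the strain vanishes throughout $G$. Thus $u_k$ is an infinitesimal rigid motion in $G$ and an affine map in $\Omega$. By continuity, these two maps agree on $\partial G\subset\partial\Omega$.

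The set $\partial G$ is not contained in a plane. Otherwise $G$ would contain each open half-space bounded by that plane which it meets. It would then be unbounded, so it would contain the exterior of a ball, and hence both half-spaces. This is impossible because $\Omega$ is open and nonempty.

The two affine maps therefore coincide, and $\Pi(\chi_\Omega\varepsilon_k)=0$ in $\Omega$. It follows that
$$
\|\Pi(\chi_\Omega\varepsilon_k)\|^2=(\Pi(\chi_\Omega\varepsilon_k),\chi_\Omega\varepsilon_k)=0
$$
for all $k$. This contradicts Lemma 2.1 with $P=\Pi$. ∎

## 4 Bounded bodies: the isotropic case

From now on, $D$ is bounded and has no cavities, and the origin is the centroid of $\Omega$. We show that uniformity for a dilatation forces the Newtonian potential of $\rho$ to have a nonzero integral. Uniformity for a second eigenstrain forces the same integral to vanish.

### 4.1 Two eigenstrains

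The following lemma is proved in Subsection 4.2.

**Lemma 4.1.** *Let $q$ be a positive definite quadratic form. Suppose that $N\in C^1(\mathbb R^3)\cap H^2(\mathbb R^3)$ satisfies $q(\partial)N=\rho$, vanishes in $D^e$, and is a polynomial of degree at most two in $\Omega$. Then $\int N\neq0$.*

**Theorem 4.2.** *Let $D$ be a bounded isotropic body without cavities, clamped or free. If an inclusion has a uniform strain for a dilatation, then its strain is not uniform for any eigenstrain that is not a multiple of $I$. In particular, no inclusion in $D$ has Eshelby's property.*

*Proof.* Let $N=-(4\pi|x|)^{-1}*\rho$, so that $\Delta N=\rho$. By Proposition 3.1 and (2.5), $\nabla^2N$ is constant in $\Omega$ and zero in $D^e$. Since $D^e$ is connected and $N$ decays, $N=0$ in $D^e$. Lemma 4.1 gives
$$
\int N\ne0. \tag{4.1}
$$
Moreover $N\in H_0^2(D)$, because $D$ is Lipschitz.

Suppose that $e_\varepsilon$ is constant in $\Omega$, and put $\sigma=\mathbb C\varepsilon$ and $B=-(4\pi|x|)^{-1}*N$. Then
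$$
u[\rho,\varepsilon]=\frac1\mu\Big(\sigma\nabla N-\frac{\lambda+\mu}{\lambda+2\mu}\nabla(\sigma:\nabla^2B)\Big), \tag{4.2}
$$
since both sides decay and solve $A(\partial)u=\sigma\nabla\rho$. As $N$ is quadratic in $\Omega$, (4.2) gives $\Delta u[\rho,\varepsilon]=0$ in $\Omega$.

Consider
$$
w=P(\rho\varepsilon)-P_D(\rho\varepsilon)=P(\chi_\Omega\varepsilon)-P_D(\chi_\Omega\varepsilon)-fP(\chi_D\varepsilon).
$$
By Lemma 2.2, $w$ is real analytic in $D$. In $\Omega$, the field $P(\rho\varepsilon)$ is harmonic and $P_D(\rho\varepsilon)$ is constant. Hence $w$ is harmonic in all of $D$. Since $w\in\mathcal V$ and $w\perp\mathcal V_D$,
$$
\|w\|^2=(w,\rho\varepsilon)=\int_D\Delta N\,(\sigma:w)=0.
$$
The last equality holds because $N\in H^2_0(D)$ and $\sigma:w$ is a harmonic function in $L^2(D)$.

Thus $w=0$, and $\Pi(\rho\varepsilon)$ vanishes in $D^e$. By decay, $u[\rho,\varepsilon]=0$ there. Since $\lambda+\mu>0$, (4.2) then gives $\sigma:\nabla^2B=0$ in $D^e$. On the other hand,
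$$
\sigma:\nabla^2B=-\frac{1}{4\pi}\Big(\int N\Big)\frac{3x\cdot\sigma x-(\operatorname{tr}\sigma)|x|^2}{|x|^5}+O(|x|^{-4})\qquad\text{as }|x|\to\infty.
$$
By (4.1), $\sigma$ is a multiple of $I$, and so is $\varepsilon$. ∎

The dilatation alone gives no contradiction. If $\Omega$ and $D$ are confocal ellipsoids, then $N$ is quadratic in $\Omega$ and, by Maclaurin's theorem, vanishes in $D^e$. For a dilatation $\varepsilon$ this gives $P(\rho\varepsilon)\in\mathcal V_D$. Hence $P_D(\chi_\Omega\varepsilon)=P(\rho\varepsilon)$, and the strain is uniform in $\Omega$ for both boundary conditions.

### 4.2 Proof of Lemma 4.1

Integration by parts gives $\int\rho\nabla N=\int(q(\partial)N)\nabla N=0$ and $\int_D\nabla N=0$. Hence $\int_\Omega\nabla N=0$. Since the centroid of $\Omega$ is the origin, the polynomial $N|_\Omega$ has no linear part. Denote its constant term by $N_0$.

The function $v=x\cdot\nabla N-2N$ is continuous. It equals $-2N_0$ on $\overline\Omega$ and zero outside $D$. In $D\setminus\overline\Omega$ it satisfies $q(\partial)v=x\cdot\nabla\rho=0$. By the maximum principle, $v$ does not change sign.

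We have $\int v=-5\int N$. If $\int N=0$, then $v\equiv0$. So $N$ is homogeneous of degree two and has compact support. This gives $N=0$ and $\rho=0$, a contradiction. ∎

## 5 Bounded bodies: the anisotropic case

In a general material the Newtonian potential is replaced by a potential for the sixth order operator $\det A(\partial)$. We state three propositions and derive the main theorem from them. Their proofs follow in Subsections 5.2 and 5.3 and in the appendix.

### 5.1 Failure of the uniformity property

The first proposition holds for every elasticity tensor.

**Proposition 5.1.** *If $\Omega$ has Eshelby's property in $D$, then $R[\rho]$ vanishes in $D^e$ and is a polynomial of degree at most two in $\Omega$. Moreover, every polynomial of degree at most two has the same mean over $\Omega$ as over $D$. In particular, $\Omega$ is not an ellipsoid.*

Let $p(\xi)=\det A(\xi)$, a positive form of degree six. Let $\mathcal I$ be the ideal generated by the entries of the adjugate matrix $\operatorname{adj}A(\xi)$, which are forms of degree four. We call $\mathbb C$ *regular* if $\mathcal I$ contains every form of degree seven.

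**Proposition 5.2.** *A cubic tensor with constants $c_{11},c_{12},c_{44}$ is regular if it is not isotropic and $c_{12}+c_{44}\neq0$. Among all elasticity tensors, those that are not regular lie in the zero set of a nonzero polynomial.*

**Proposition 5.3.** *There is no $W\in H^6(\mathbb R^3)$ that satisfies $p(\partial)W=\rho$, vanishes in $D^e$, and is a polynomial of degree at most six in $\Omega$.*

**Theorem 5.4.** *Let $D$ be a bounded body without cavities, clamped or free. Suppose that $\mathbb C$ is isotropic, cubic, or regular. Then no inclusion in $D$ has Eshelby's property. In particular, this holds for an open dense set of elasticity tensors of full measure.*

*Proof.* Suppose that $\Omega$ has the property, and first let $\mathbb C$ be regular. Since the dimension is odd, $p(\partial)$ has a fundamental solution $F$ that is homogeneous of degree three and smooth away from the origin [6, Chapter III]. Then $\Gamma=(\operatorname{adj}A)(\partial)F$. So $W_0=F*\rho\in H^6_{\rm loc}$ satisfies
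$$
R[\rho]=(\operatorname{adj}A)(\partial)W_0 .
$$
By Proposition 5.1, the third derivatives of $R[\rho]$ vanish in $\Omega$ and in $D^e$. By regularity, the seventh derivatives of $W_0$ vanish there too.

Thus $W_0$ is a polynomial of degree at most six in $\Omega$, and equals a polynomial $Q$ in $D^e$. Since $W_0=O(|x|^3)$, we have $\deg Q\le3$. The function $W=W_0-Q$ now contradicts Proposition 5.3.

The isotropic case is Theorem 4.2. By Proposition 5.2, it remains to treat a non-isotropic cubic tensor with $c_{12}+c_{44}=0$. In the crystal axes $A(\xi)$ is then diagonal, with positive definite entries
$$
q_i(\xi)=c_{44}|\xi|^2+(c_{11}-c_{44})\xi_i^2,\qquad c_{11}\ne c_{44}.
$$
By Proposition 5.1, $N_i=R[\rho]_{ii}$ satisfies the hypotheses of Lemma 4.1 with $q=q_i$. So $\widehat N_i(0)\neq0$. But $q_1\widehat N_1=q_2\widehat N_2$, and comparing the terms of order two at $\xi=0$ shows that $q_1$ and $q_2$ are proportional. This is false. ∎

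We next consider a core made of a second material, with positive definite tensor $\mathbb C'$. For $S\in\mathbb S$, let $v_S$ solve
$$
\nabla\cdot\big(\mathbb C+\chi_\Omega(\mathbb C'-\mathbb C)\big)\widehat\nabla v_S=0\quad\text{in }D.
$$
On $\partial D$ we prescribe either the displacement $Sx$ or the traction $(\mathbb CS)n$, with the same choice for all $S$.

**Corollary 5.5.** *Let $D$ and $\mathbb C$ be as in Theorem 5.4, and let $\mathbb C'-\mathbb C$ be invertible. For every inclusion $\Omega$ there is $S\in\mathbb S$ such that $\widehat\nabla v_S$ is not constant in $\Omega$.*

*Proof.* Otherwise $\widehat\nabla v_S=TS$ in $\Omega$ for a linear map $T$ of $\mathbb S$. Then $v_S-Sx$ solves (2.1), clamped or free, with $\varepsilon=\mathbb C^{-1}(\mathbb C-\mathbb C')TS$. If $TS=0$, then $\varepsilon=0$, so $\widehat\nabla v_S\equiv S$ and $S=0$. Thus $T$ is invertible, and every $\varepsilon\in\mathbb S$ occurs. So $\Omega$ has Eshelby's property, contrary to Theorem 5.4. ∎

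### 5.2 Proof of Proposition 5.1

Apply Proposition 3.1 to an orthonormal basis of $\mathbb S$, and then Lemma 2.3. This shows that $R=R[\rho]$ is a polynomial of degree at most two in $\Omega$ and in $D^e$. It decays, so it vanishes in $D^e$. Thus $\widehat R$ is entire, and
$$
A(\xi)\widehat R(\xi)=-\widehat\rho(\xi)I .
$$
Hence $\widehat\rho$ has no constant or linear term, and its quadratic term $q$ satisfies $q(\xi)I=-A(\xi)\widehat R(0)$.

Suppose that $q\not\equiv0$. Then $A(\xi)=q(\xi)K$ for a constant matrix $K$. Changing the signs of both factors if necessary, we may assume that $q$ is positive definite. Write $|s|_{\mathbb C}^2=\mathbb Cs:s$. The quantity $a\cdot A(\xi)a=|\xi\odot a|^2_{\mathbb C}$ is symmetric in $\xi$ and $a$, so
$$
|\xi\odot a|_{\mathbb C}^2=k\,q(\xi)q(a)
$$
for some $k>0$.

Take $q$-orthonormal vectors $b_1,b_2$ and put $s_i=b_i\odot b_i$. Then $|s_i|^2_{\mathbb C}=k$. Since $s_1-s_2=(b_1+b_2)\odot(b_1-b_2)$, we also have $|s_1-s_2|_{\mathbb C}^2=4k$. The parallelogram law gives $|s_1+s_2|_{\mathbb C}=0$, which is impossible.

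Therefore $q\equiv0$, and all moments of $\rho$ of order at most two vanish. This is the assertion about means.

Finally, suppose that $\Omega=\{x\cdot Mx<1\}$ is an ellipsoid. Then $x\cdot Mx<1$ in $\Omega$ and $x\cdot Mx\ge1$ in $D\setminus\Omega$, so its means over $\Omega$ and $D$ differ. ∎

### 5.3 Proof of Proposition 5.3

Suppose that $W$ exists, and put $V=\Delta W$. Then $V\in H^4(\mathbb R^3)$, and $V$ and its derivatives up to order four vanish almost everywhere outside $D$. For $\xi\ne0$,
$$
\widehat V=m\widehat\rho,\qquad m(\xi)=\frac{|\xi|^2}{p(\xi)}. \tag{5.1}
$$
The multiplier $m$ is positive, even, and homogeneous of degree $-4$. In $\Omega$ we write $V=V_0+\dots+V_4$, where $V_j$ is a homogeneous polynomial of degree $j$.

*Step 1: the cubic part vanishes.* Let $|\alpha|=3$. By Plancherel's theorem $\int\rho\,\partial^\alpha V=0$, since $\xi^\alpha m|\widehat\rho|^2$ is odd and integrable. Also $\int_D\partial^\alpha V=0$. Hence $\int_\Omega\partial^\alpha V=0$. The linear function $\partial^\alpha V_4$ has mean zero on $\Omega$, so the constant $\partial^\alpha V_3$ is zero. Thus $V_3=0$.

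*Step 2: two operators.* Let
$$
M=\frac5{|\Omega|}\int_\Omega x\otimes x\,dx,\qquad E=x\cdot\nabla,
$$
and define
$$
L=E(E+3)-M:\nabla^2,\qquad \widetilde L=(E-4)(E-1)-M:\nabla^2 .
$$
We have $Lh=\nabla\cdot\big((x\otimes x-M)\nabla h\big)$, so $L$ is formally symmetric. The choice of $M$ gives
$$
\int_\Omega Lh=0\quad\text{for every polynomial $h$ of degree at most two.} \tag{5.2}
$$
Indeed, $L1=0$ and $Lx_i=4x_i$, while $L(x_ix_j)=10x_ix_j-2M_{ij}$ has mean zero on $\Omega$.

Now put $h=\widetilde LV$. This function belongs to $H^2(\mathbb R^3)$ and vanishes outside $D$. In $\Omega$ it is a polynomial of degree at most two, because $E-4$ annihilates $V_4$ and $V_3=0$. Since $L$ is in divergence form, $\int_DLh=\int_{\mathbb R^3}Lh=0$. The distribution $L\rho$ belongs to $H^{-2}(\mathbb R^3)$ and has compact support. Using (5.2), we obtain
$$
\langle L\rho,h\rangle=\int\rho\,Lh=\int_\Omega Lh-f\int_DLh=0. \tag{5.3}
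$$

*Step 3: the pairing is an energy.* Let $\theta=\xi\cdot\nabla_\xi$. The Fourier transform turns $E$ into $-(\theta+3)$. Hence
$$
\widehat{L\rho}=\big(\theta(\theta+3)+\xi\cdot M\xi\big)\widehat\rho,\qquad
\widehat h=\big((\theta+7)(\theta+4)+\xi\cdot M\xi\big)\widehat V .
$$
By homogeneity, $\theta(mg)=m(\theta-4)g$ for smooth $g$ and $\xi\neq0$. So (5.1) gives $\widehat h=m\,\widehat{L\rho}$ for $\xi\ne0$, and (5.3) becomes
$$
\int_{\mathbb R^3}m\,|\widehat{L\rho}|^2\,d\xi=0 .
$$
Since $m>0$, we conclude that
$$
\theta(\theta+3)\widehat\rho+(\xi\cdot M\xi)\widehat\rho=0. \tag{5.4}
$$

*Step 4: contradiction.* The function $\widehat\rho$ is entire and not identically zero, and $\widehat\rho(0)=\int\rho=0$. Let $r$ be its nonzero homogeneous Taylor term of lowest degree $k$. Then $k\geq1$. The term of degree $k$ in (5.4) is $k(k+3)r$, which is not zero. This contradiction completes the proof. ∎

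## Conclusion

In the cases treated here, no choice of shapes restores Eshelby's property once a clamped or free boundary is present. This holds for every material when the body has infinite volume. For bounded bodies without cavities it holds for isotropic, cubic and generic materials. The confocal construction of conductivity survives in a bounded isotropic body for a dilatation, but it cannot be extended to any second independent eigenstrain.

We have not settled the problem for bounded bodies with cavities, for unbounded bodies of finite volume, or for non-ellipsoidal inclusions in bounded bodies made of the exceptional anisotropic materials. We also do not know which single non-dilatational eigenstrains, if any, can produce a uniform strain in a suitably shaped body.

## Appendix A. Proof of Proposition 5.2

Let $\mathbb C$ be cubic. We work in the crystal axes and normalize $c_{44}=1$. Put
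$$
\delta=c_{11}-c_{12}-2,\qquad\kappa=c_{12}+1,\qquad y_i=\xi_i^2,\qquad d_i=y_1+y_2+y_3+\delta y_i .
$$
The hypotheses say that $\delta\ne0$ and $\kappa\ne0$. Positive definiteness gives $c_{11}>|c_{12}|$, so $\delta+3>0$ and $\delta+2\kappa=c_{11}+c_{12}>0$.

We have $A(\xi)=\operatorname{diag}(d_1,d_2,d_3)+\kappa\,\xi\otimes\xi$. For $\{i,j,k\}=\{1,2,3\}$, the entries of the adjugate are
$$
a_{ij}=-\kappa\,\xi_i\xi_jd_k,\qquad a_{ii}=d_jd_k+\kappa(y_jd_k+y_kd_j).
$$
Up to a permutation of the indices, a monomial of degree seven has one of two forms: $\xi_1\xi_2\xi_3$ times a quadratic in $y$, or $\xi_1$ times a cubic in $y$.

For the first form, $\mathcal I$ contains $\xi_1\xi_2\xi_3d_k$ for $k=1,2,3$. The $d_k$ are a basis of the linear forms in $y$, since $\delta(\delta+3)\neq0$. So all monomials of the first form lie in $\mathcal I$.

For the second form, let $\mathcal J$ be the ideal of polynomials $c(y)$ with $\xi_1c(y)\in\mathcal I$. It contains $a_{11},a_{22},a_{33}$. Using $\xi_2a_{12}$, $\xi_3a_{13}$ and then $a_{11}$, we see that it also contains
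$$
y_2d_3,\qquad y_3d_2,\qquad d_2d_3 . \tag{A.1}
$$
Restriction to the planes $d_2=0$ and $d_3=0$ shows that these quadratics are linearly independent. They vanish at the linearly independent points
$$
z_1=(-2-\delta,1,1),\qquad z_2=(1,0,-1),\qquad z_3=(1,-1,0).
$$
Let $t_1,t_2,t_3$ be the coordinates of $y$ in this basis. The quadratics (A.1) then span the same space as $t_1t_2,t_1t_3,t_2t_3$. Hence $\mathcal J$ contains every cubic monomial in $t$, except possibly the $t_i^3$. Moreover,
$$
a_{22}(z_1)=-\kappa\delta(\delta+3)\neq0,\qquad a_{22}(z_2)=a_{33}(z_3)=-\delta(\delta+2\kappa)\ne0 .
$$
So the products $t_1a_{22}$, $t_2a_{22}$ and $t_3a_{33}$ supply the three remaining monomials. Thus $\mathcal J$ contains all cubics, and $\mathbb C$ is regular.

For a general tensor, regularity is the surjectivity of the linear map
$$
(q_{kl})\longmapsto\sum_{k,l}q_{kl}\,(\operatorname{adj}A)_{kl}
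$$
from arrays of cubic forms to the $36$-dimensional space of forms of degree seven. The matrix of this map depends polynomially on $\mathbb C$. By the cubic case, one of its $36\times36$ minors is not identically zero. Every tensor that is not regular is a zero of this minor. ∎

## References

1. H. Ammari, Y. Capdeboscq, H. Kang, H. Lee, G. W. Milton and H. Zribi, Progress on the strong Eshelby's conjecture and extremal structures for the elastic moment tensor, *J. Math. Pures Appl.* 94 (2010).
2. P. Appell and J. Kampé de Fériet, *Fonctions hypergéométriques et hypersphériques. Polynomes d'Hermite*, Gauthier-Villars, 1926.
3. J. D. Eshelby, The determination of the elastic field of an ellipsoidal inclusion, and related problems, *Proc. R. Soc. Lond. A* 241 (1957).
4. A. Friedman and M. Sakai, A characterization of null quadrature domains in $\mathbb R^N$, *Indiana Univ. Math. J.* 35 (1986).
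5. Z. Hashin, The elastic moduli of heterogeneous materials, *J. Appl. Mech.* 29 (1962).
6. F. John, *Plane Waves and Spherical Means Applied to Partial Differential Equations*, Interscience, 1955.
7. H. Kang, H. Lee and S. Sakaguchi, An over-determined boundary value problem arising from neutrally coated inclusions in three dimensions, *Ann. Sc. Norm. Super. Pisa Cl. Sci.* 16 (2016).
8. H. Kang and G. W. Milton, Solutions to the Pólya–Szegö conjecture and the weak Eshelby conjecture, *Arch. Ration. Mech. Anal.* 188 (2008).
9. S. Li, R. A. Sauer and G. Wang, The Eshelby tensors in a finite spherical domain, Part I, *J. Appl. Mech.* 74 (2007).
10. L. P. Liu, Solutions to the Eshelby conjectures, *Proc. R. Soc. A* 464 (2008).
11. G. W. Milton, *The Theory of Composites*, Cambridge University Press, 2002.
12. G. W. Milton and R. V. Kohn, Variational bounds on the effective moduli of anisotropic composites, *J. Mech. Phys. Solids* 36 (1988).
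13. R. D. Mindlin and D. H. Cheng, Thermoelastic stress in the semi-infinite solid, *J. Appl. Phys.* 21 (1950).
14. H. Mortazavi, An inequality for equilibrium measures and the strong Eshelby conjecture for inclusions that do not rotate, arXiv:2612.48237.
15. K. Seo and T. Mura, The elastic field in a half space due to ellipsoidal inclusions with uniform dilatational eigenstrains, *J. Appl. Mech.* 46 (1979).
16. T. Yuan, K. Huang and J. Wang, Solutions to the generalized Eshelby conjecture for anisotropic media: proofs of the weak version and counter-examples to the high-order and the strong versions, arXiv:2105.08295.
17. W.-N. Zou, Q.-C. He and Q.-S. Zheng, Inclusions in a finite elastic body, *Int. J. Solids Struct.* 49 (2012).
18. *A characterization of confocal ellipsoids by Newtonian potentials and neutral inclusion problem*, arXiv:2612.29029.
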